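# Degree Complexity of the Maps $k_F$ by Counting Zeros and Poles

Claude

*Autonomous unpublished manuscript*

**§0. Introduction.** The symmetries of lattice models in statistical mechanics lead to a much studied two-parameter family of birational maps of the plane (see [BMR], [A], [BD]). Bedford, Kim, Truong, Abarenkova and Maillard [BKTAM] embedded it in the family $k_F=\jmath_F\circ\iota$, where
$$\jmath_F(x,y)=(-x+F(y),\,y),\qquad \iota(x,y)=\Big(1-x-\frac{x-1}{y},\ -y-1-\frac{y}{x-1}\Big),$$
and $F(y)=a_0+a_1y+\dots+a_ny^n$ is a complex polynomial of degree $n$. For generic $F$ they found the degree complexity
$$\delta(k_F)=\lim_{m\to\infty}(\deg k_F^m)^{1/m}.$$
This paper gives an elementary proof of their theorem. We call $F$ *generic* if:

- **(A)** $a_0\ne 2/j$ for all integers $j\ge1$;
- **(B)** when $n\ge3$ is odd, $2a_{n-1}\ne(n-1)a_n$;
- **(C)** when $n\le1$, the number $\gamma:=(n+1)a_0-2n-1$ is not one of $0,-1,-\frac12,-\frac13,\dots$

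**Theorem 1.** *Let $F$ be generic of degree $n\ge0$. Then $\delta(k_F)$ is the largest root of $\lambda^2-(n+1)\lambda-1$ for even $n$, and of $\lambda^3-n\lambda^2-(n+1)\lambda-1$ for odd $n$.*

For $n\ge2$ these are exactly the hypotheses of [BKTAM, Theorems 3.4 and 4.2]. Truong [Tr] computed the smaller values that $\delta(k_F)$ takes when they fail. Degrees $0$ and $1$ make up the original two-parameter family, whose exceptional parameters are described in [DF] and [BD]. Condition (C) lets us cover these two degrees without appeal to those papers.

Our coordinates also give a short proof of the second result of [BKTAM].

**Theorem 2.** *Let $F(y)=ay^3+ay^2+by+2$ with $a\neq0$. Then $k_F$ has a nonconstant rational invariant and is birationally conjugate to an automorphism of a smooth projective surface. The sequence $\deg k_F^m$ lies between two positive multiples of $m^2$.*

The proofs in [BKTAM] and [Tr] build a tower of blowups whose height grows with $n$. They follow the exceptional curves to establish algebraic stability, and then compute the action on the Picard group. Our proof of Theorem 1 needs no such surface. The substitution $w=(1-x)/y$ turns $k_F$ into a pair of additive recurrences, which we restrict to a line. The fact that a rational function of one variable has as many zeros as poles then gives a linear recurrence for the degrees.

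Computing degrees by counting preimages of special values is Halburd's method [H]. The closest earlier work is that of Ramani, Grammaticos, Willox, Mase and Satsuma [RGWMS], who apply an "express" form of the method to unconfined singularities. In their §4 they use an auxiliary variable like $w$, and obtain the golden mean for a system which, up to rescaling and exchange of the variables, is our (1.1–2) with $n=0$. The express form discards some contributions and assumes a characteristic root greater than $1$. Rigorous frameworks for Halburd's method are given by Mase [M], for lattice equations, and by Takenawa [Ta].

What we add is the reduction of the whole family $k_F$ to additive form, and the identities (3.1) and (4.1). These hold at every point of the line, whatever the multiplicities, so the count is exact and needs no general theory. The arithmetic progressions in §2 are the counterparts of the exceptional orbits in [BKTAM, Lemmas 3.2, 3.3 and 4.1], but no result of that paper is used.

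**§1. The maps in additive form.** In this section $F$ is arbitrary. Put
$$w=\frac{1-x}{y},\qquad G(y)=\frac{2-F(y)}{y}.$$
Since $x=1-yw$, the pair $(y,w)$ is a birational coordinate system. If $(x',y')=\iota(x,y)$, then $y'=-1-y+1/w$ and $1-x'=x-w=wy'$. So in the new coordinates
$$\iota(y,w)=(-1-y+1/w,\ w),\qquad \jmath_F(y,w)=(y,\ -w+G(y)).$$
The iterates $(y_m,w_m)=k_F^m(y_0,w_0)$ therefore satisfy
$$y_m+y_{m+1}+1=1/w_m,\tag{1.1}$$
$$w_m+w_{m+1}=G(y_{m+1}).\tag{1.2}$$
For $m\geq 0$, let $d_m$ be the degree of $y_m$ as a rational function of $w_0$ over the field $\mathbf C(y_0)$. Thus $d_0=0$ and $d_1=1$. We also set $d_{-1}=0$.

**Lemma 1.1.** *There is a constant $C>0$ such that for all $m\ge1$*
$$C^{-1}d_m\le\deg k_F^m\le C\,(d_{m-1}+d_m+d_{m+1}).$$

*Proof.* For fixed $y_0$, (1.1) makes $y_1$ a Möbius function of $w_0$. So $(y_0,y_1)$ is a birational coordinate system, and $y_m=R_m(y_0,y_1)$ has degree $d_m$ in $y_1$. For fixed $y_1$, each step of $y_0\mapsto w_0\mapsto w_1\mapsto y_2$ is Möbius. Hence $R_m(y_0,y_1)=R_{m-1}(y_1,y_2)$ has degree $d_{m-1}$ in $y_0$.

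It follows that the plane map $(R_m,R_{m+1})$ has degree between $d_m$ and $d_{m-1}+2d_m+d_{m+1}$. It is conjugate to $k_F^m$ by a birational map independent of $m$. Since $\deg(f\circ g)\le\deg f\cdot\deg g$, this conjugation changes degrees by a bounded factor. ∎

Now fix a number $y_0\in\mathbf C\setminus\{0,-1\}$ and let $w_0=t$ vary. By avoiding countably many values of $y_0$, we may assume that all $y_m$ and $w_m$ are well defined nonzero rational functions of $t$, and that $y_m$ has degree $d_m$.

At a point $\tau\in\mathbf C$, write $\operatorname{ord}f$ for the order of a rational function $f(t)$, which is negative at a pole. Put
$$z_m=\max(\operatorname{ord}y_m,0),\qquad p_m=\max(-\operatorname{ord}y_m,0),\qquad z_{-1}=0.$$

**Lemma 1.2.** *For $m\ge0$, with sums taken over all $\tau\in\mathbf C$,*
$$\sum z_m=\sum p_m=d_m,\qquad \sum\operatorname{ord}w_m=1.$$

*Proof.* Let $t\to\infty$. By induction from (1.1–2), $w_m=(-1)^mt+O(1)$, while $y_m$ tends to $y_0$ for even $m$ and to $-1-y_0$ for odd $m$. So at infinity $w_m$ has a simple pole, and $y_m$ has neither a zero nor a pole. On $\mathbf P^1$, the number of zeros and the number of poles of a rational function both equal its degree. ∎

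**§2. Zeros and poles along an orbit.** In §§2–4 we assume that $F$ is generic. Fix $\tau\in\mathbf C$. Limits are taken as $t\to\tau$.

Let $r\ge1$ be the first index for which $y_r(\tau)$ is $0$ or $\infty$, with $r=\infty$ if there is none. Since $w_0=t$ is finite at $\tau$, (1.2) shows that $w_m$ is finite at $\tau$ for all $m<r$. Then (1.1) gives
$$\operatorname{ord}w_m=p_{m+1}\qquad(0\le m<r).\tag{2.1}$$
The next two lemmas describe the rest of the orbit. Exactly one of them applies at each $\tau$.

**Lemma 2.1.** *If $r=\infty$ or $y_r(\tau)=0$, then for all $m\ge0$*
$$p_m=0,\qquad \operatorname{ord}w_m=-z_m-z_{m-1}.$$

*Proof.* For $m<r$ this follows from (2.1). For finite $r$, we show by induction on $j\ge0$ that
$$y_m\to0\quad\text{and}\quad y_mw_m\to2-(j+1)a_0\qquad\text{for }m=r+2j.\tag{2.2}$$
The case $j=0$ holds because $y_rw_r=2-F(y_r)-y_rw_{r-1}$.

Assume (2.2). By (A) the second limit is nonzero, so $w_m$ has a pole of order $z_m$. Then (1.1) gives $y_{m+1}\to-1$. Thus $G(y_{m+1})$ is bounded, and by (1.2) $w_{m+1}$ also has a pole of order $z_m$. By (1.1) again, $y_{m+2}\to0$. Now multiply (1.1) by $w_m$, do the same at index $m+1$, and add:
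$$y_mw_m+y_{m+2}w_{m+1}=2-(1+y_{m+1})\,G(y_{m+1})\to2.$$
Hence
$$y_{m+2}w_{m+2}=2-F(y_{m+2})-y_{m+2}w_{m+1}=y_mw_m-a_0+o(1),$$
which completes the induction.

So from index $r$ on, the values $y_m(\tau)$ are $0,-1,0,-1,\dots$. Whenever $y_m(\tau)=0$, both $w_m$ and $w_{m+1}$ have order $-z_m$. This is the assertion. ∎

**Lemma 2.2.** *If $y_r$ has a pole of order $e$, then $z_m=0$ for all $m$, and the other orders are as follows:*
$$\begin{array}{l|cccc}
 & m<r-1 & m=r-1 & m=r,\ r+2,\dots & m=r+1,\ r+3,\dots\\ \hline
p_m & 0&0&e&e\\
\operatorname{ord}w_m\ \ (n\text{ even}) &0&e&(1-n)e&(1-n)e\\
\operatorname{ord}w_m\ \ (n\text{ odd}) &0&e&(1-n)e&(2-n)e
\end{array}$$

*Proof.* The first two columns follow from (2.1). In particular $w_{r-1}\to0$. The claim $z_m=0$ will follow from the first row and the definition of $r$.

*Suppose $n\ge2$.* As $\zeta\to\infty$,
$$G(\zeta-\tfrac12)=\alpha\zeta^{n-1}+\beta\zeta^{n-2}+o(\zeta^{n-2}),\qquad \alpha=-a_n,\quad\beta=\tfrac{n-1}2a_n-a_{n-1}.$$
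Put $s=y_r+\frac12$. Let $j\ge0$, and assume inductively that $w_{r+i}$ has a pole for $0\le i<j$. Then (1.1) gives $y_{r+i}+\frac12=(-1)^is+o(1)$ for $0\le i\le j$, so $p_{r+j}=e$. The alternating sum of (1.2) gives
$$\begin{aligned}(-1)^jw_{r+j}&=-w_{r-1}+\sum_{i=0}^j(-1)^iG(y_{r+i})\\
&=\alpha s^{n-1}\sum_{i=0}^j(-1)^{in}+\beta s^{n-2}\sum_{i=0}^j(-1)^{i(n-1)}+o(s^{n-2}).\end{aligned}$$
For even $n$, the leading term is $(j+1)\alpha s^{n-1}$. For odd $n$, it is $\alpha s^{n-1}$ when $j$ is even and $(j+1)\beta s^{n-2}$ when $j$ is odd, since $\beta\ne0$ by (B). In each case $w_{r+j}$ has the stated order. That order is negative, so the induction continues.

*Suppose $n\le1$.* Put $c=2-a_0$, so that $\gamma=1-(n+1)c$. We show by induction on $j\ge0$ that
$$p_m=e\quad\text{and}\quad y_mw_{m-1}\to v:=1+j\gamma\qquad\text{for }m=r+(n+1)j.\tag{2.3}$$
The case $j=0$ holds because $y_rw_{r-1}=1-(1+y_{r-1})w_{r-1}$. Assume (2.3).

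If $n=0$, then $G(y)=c/y$, and (1.2) gives $y_mw_m\to c-v$.

If $n=1$, then $G(y)=c/y-a_1$, so $w_m\to-a_1\ne0$. By (1.1), $y_{m+1}/y_m\to-1$. By (1.2), $w_{m+1}=w_{m-1}+c/y_{m+1}-c/y_m$, and so $y_{m+1}w_{m+1}\to2c-v$.

In both cases $p_{m+n}=e$, and
$$y_{m+n}w_{m+n}\to(n+1)c-v=-(j+1)\gamma,\qquad y_{m+n+1}w_{m+n}\to1+(j+1)\gamma.$$
The second limit follows from the first and (1.1). By (C) neither limit is zero. Hence $\operatorname{ord}w_{m+n}=e$ and $p_{m+n+1}=e$. This completes the induction, and the orders found along the way are those in the table. ∎

**§3. The case of even $n$.** One identity covers both kinds of orbit.

**Lemma 3.1.** *If $n$ is even, then at every $\tau\in\mathbf C$ and for all $m\ge0$,*
$$\operatorname{ord}w_m=p_{m+1}-np_m-z_m-z_{m-1}.\tag{3.1}$$

*Proof.* In the situation of Lemma 2.1 this is immediate. In that of Lemma 2.2, both sides equal $0$, $e$ or $(1-n)e$, according as $m<r-1$, $m=r-1$ or $m\ge r$. ∎

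*Proof of Theorem 1 for even $n$.* Sum (3.1) over $\tau$. By Lemma 1.2,
$$d_{m+1}=(n+1)d_m+d_{m-1}+1.$$
So the positive numbers $D_m=d_m+\frac1{n+1}$ satisfy $D_{m+1}=(n+1)D_m+D_{m-1}$. Let $\rho>1$ be the largest root of $\lambda^2-(n+1)\lambda-1$. Choose $c_1,c_2>0$ with $c_1\rho^m\le D_m\le c_2\rho^m$ for $m=0,1$. The recurrence has nonnegative coefficients, so these bounds persist for all $m$. Lemma 1.1 now gives $\delta(k_F)=\rho$. ∎

**§4. The case of odd $n$.** The orders in Lemma 2.2 now alternate, so we add two consecutive ones.

**Lemma 4.1.** *If $n$ is odd, then at every $\tau\in\mathbf C$ and for all $m\ge1$,*
$$\operatorname{ord}w_{m-1}+\operatorname{ord}w_m=p_{m+1}-(n-1)(p_m+p_{m-1})-z_m-2z_{m-1}-z_{m-2}.\tag{4.1}$$

*Proof.* In the situation of Lemma 2.1, add the formulas for $m-1$ and $m$. In that of Lemma 2.2, both sides equal $0$, $e$, $(2-n)e$ or $(3-2n)e$, according as $m<r-1$, $m=r-1$, $m=r$ or $m>r$. ∎

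*Proof of Theorem 1 for odd $n$.* Sum (4.1) over $\tau$. By Lemma 1.2,
$$d_{m+1}=nd_m+(n+1)d_{m-1}+d_{m-2}+2.$$
The positive numbers $D_m=d_m+\frac2{2n+1}$ satisfy the same recurrence without the constant term. Let $\rho>1$ be the positive root of $\lambda^3-n\lambda^2-(n+1)\lambda-1$. By the triangle inequality, no root has larger modulus. As in §3, now starting from three initial values, $D_m$ lies between two positive multiples of $\rho^m$. Lemma 1.1 gives $\delta(k_F)=\rho$. ∎

**§5. Degree 3: the integrable family.** Let $F(y)=ay^3+ay^2+by+2$ with $a\ne0$, so that $G(y)=-(ay^2+ay+b)$. This $F$ is not generic, but §1 still applies. With $y'=-1-y+1/w$, put
$$H(y,w)=w\,(w-G(y))-ay=w^2+bw-a\,w\,y\,y'.\tag{5.1}$$
The first expression is invariant under $\jmath_F$, and the second under $\iota$. Hence $H\circ k_F=H$. This exhibits $k_F$ as a map of the type introduced in [QRT]. An invariant in the original coordinates appears in [BKTAM, §5].

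*Proof of Theorem 2.* We have found the invariant. Its level curve $H=h$ is
$$(2w-G(y))^2=G(y)^2+4ay+4h.$$
For general $h$ the right side is a quartic with simple roots, so the curve has genus one. Resolve the base points of $H$, and contract $(-1)$-curves in fibers until none remains. This gives a relatively minimal genus one fibration $\mathcal Z\to\mathbf P^1$ of a smooth projective surface.

We use a standard fact [L, §9.3]: if a fibration is relatively minimal and its generic fiber has positive genus, then every birational self-map over the base is an automorphism. Thus $k_F$ induces an automorphism of $\mathcal Z$.

For the degrees, return to the line of §1. There $h=H(y_0,t)$ is a polynomial in $t$, and (5.1) gives
$$w_{m-1}w_m=-ay_m-h,\qquad a\,y_my_{m+1}=w_m+b-h/w_m.\tag{5.2}$$
Let $P(f)\ge0$ denote the order of the pole of $f$ at $\tau\in\mathbf C$. Then
$$P(f)+P(g)=\max\{P(f+g),P(fg)\}.$$
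Indeed, neither term on the right exceeds the left side. The product attains it if both functions have poles, and the sum attains it otherwise. With the sums (1.1–2) and the products (5.2), this yields
$$P(w_{m-1})+P(w_m)=2p_m,\qquad p_m+p_{m+1}=|\operatorname{ord}w_m|=2P(w_m)+\operatorname{ord}w_m.$$
Hence $p_{m+1}-2p_m+p_{m-1}=\operatorname{ord}w_{m-1}+\operatorname{ord}w_m$ for $m\ge1$. Summing over $\tau$ gives $d_{m+1}-2d_m+d_{m-1}=2$. So $d_m=m^2$ for $m\ge0$, and Lemma 1.1 finishes the proof. ∎
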